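# A short proof of the clustering theorem for hyperbolic random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candellero and Fountoulakis determined the limit of the global clustering coefficient of the binomial hyperbolic random graph, for every inverse temperature and every degree exponent greater than 2. We give a short, self-contained proof of the whole theorem, including the critical cases and the explicit constant. The main simplification is a single application of Hölder's inequality, which bounds the number of triangles in all regimes at once.

## 1. Introduction

### The theorem

Fix $\zeta,\alpha,\beta,\nu>0$, and for $N>\nu$ define $R$ by $N=\nu e^{\zeta R/2}$. The model of Krioukov et al. [8] has $N$ independent vertices in the hyperbolic plane of curvature $-\zeta^2$. Vertex $i$ has a uniform angle and an independent radius $r_i\in[0,R]$ with density $\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$. Given the positions, each pair $i,j$ is joined independently with probability
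$$p_{ij}=\frac1{1+e^{\beta\zeta(d_{ij}-R)/2}},$$
where $d_{ij}$ is the hyperbolic distance.

Let $T$ be the number of triangles, and let $\Lambda=\sum_i\binom{\deg i}2$ be the number of *wedges* (paths with two edges). The global clustering coefficient is $C_2=3T/\Lambda$, with $C_2=0$ if $\Lambda=0$.

**Theorem** (Candellero and Fountoulakis [2, Theorem 1.2]). *Let $0<\zeta/\alpha<2$ and $N\to\infty$.*

**(A)** *If $\beta>1$ and $\zeta/\alpha<1$, then $C_2$ converges in probability to*
$$L_\infty=\frac32\,\frac{(\zeta-2\alpha)^2(\alpha-\zeta)}{(\pi C_\beta)^2}\,J\in(0,1],$$
*where $C_\beta=2/(\beta\sin(\pi/\beta))$ and*
$$J=\int_{[0,\infty)^3}e^{\zeta t_1+\frac\zeta2(t_2+t_3)}\,g(t_1,t_2,t_3)\,e^{-\alpha(t_1+t_2+t_3)}\,dt_1dt_2dt_3,$$
$$g(t_1,t_2,t_3)=\int_{[0,\infty)^2}\frac1{z_1^\beta+1}\,\frac1{z_2^\beta+1}\,\frac{dz_1dz_2}{\big(e^{\frac\zeta2(t_1-t_3)}z_1+e^{\frac\zeta2(t_1-t_2)}z_2\big)^\beta+1}.$$

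**(B)** *If $\beta\le1$ or $\zeta/\alpha\ge1$, then $C_2\to0$ in probability.*

### Previous work

The proof in [2] is the only one I know that covers the full range. It separates typical from atypical vertices and estimates triangle probabilities separately for $\beta>1$, $\beta=1$ and $\beta<1$, over many subdomains. It also uses a second moment calculation with eight overlap patterns.

Later work offers other routes to parts of the theorem.

- Van der Hofstad, van der Hoorn and Maitra [5] prove local convergence for sparse spatial graphs, including hyperbolic ones. Local convergence gives the limit of $C_2$ once the second moment of the degree is shown to converge to that of the limit graph, finite and positive; see Kurauskas [9, Corollary 4.4] and also [4, Theorem 2.22]. This is a route to (A). Its hypotheses fail in (B).
- Ostroumova Prokhorenkova and Samosvat [11] deduce $C_2\to0$ from hypotheses saying that the degrees follow a fixed power law of infinite variance. This does not cover $\beta\le1$, where typical degrees diverge.

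Hirsch, Owada and Tong [3] study the fluctuations of $C_2$ in the threshold model, which corresponds to $\beta=\infty$.

### What is new

The contribution is the proof, which rests on two short lemmas.

1. A law of large numbers for wedges and triangles. We truncate only the angles, which makes the variance bound immediate.
2. A single bound $\mathbb ET=O(N^{3-3s})$, valid whenever $0<s\le2/3$ and $s<\min(\beta,\alpha/\zeta)$. It replaces the upper bounds on triangles in Sections 6–8 and Appendix A of [2].

No vertices are discarded and no limit graph is constructed. The critical cases $\beta=1$ and $\zeta=\alpha$ need no separate treatment. We use no result from the papers above. Besides basic measure theory and the inequalities of Markov, Chebyshev, Jensen and Hölder, we need only the hyperbolic law of cosines and the Chernoff bound $\mathbb P(B\le\mathbb EB/2)\le e^{-\mathbb EB/8}$ for binomial $B$.

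Some ideas are borrowed. Describing the model by weights on a circle is standard [8, 1]. The Hölder step is the usual proof of Young's convolution inequality. Comparing linearly many triangles with superlinearly many wedges is the mechanism used in [2] and by Jacob and Mörters [6].

Throughout, "a.a.s." means with probability tending to 1. Constants may depend on any fixed parameter, but not on $N$.

## 2. Weights and edge probabilities

Put
$$n=\frac N\nu=e^{\zeta R/2},\qquad \gamma=\frac{2\alpha}\zeta>1,\qquad \phi(z)=\frac1{1+|z|^\beta}.$$
Part (A) is the case $\beta>1$, $\gamma>2$.

**Weights.** Let $w_i=e^{\zeta(R-r_i)/2}\in[1,n]$. Integrating the radial density and using $\cosh a-1=\frac12e^a(1-e^{-a})^2$ gives
$$\mathbb P(w_i>u)=u^{-\gamma}\left(\frac{1-(u/n)^\gamma}{1-n^{-\gamma}}\right)^2\qquad(1\le u\le n).\tag{1}$$
This is at most $u^{-\gamma}$, and is asymptotic to $u^{-\gamma}$ when $u=o(n)$. For all $N$, generate $w_i$ from the same uniform variable by inverting its distribution function. Then
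$$w_i\le W_i\quad\text{and}\quad w_i\to W_i\ \text{ as }N\to\infty,$$
where the $W_i$ are independent of each other and of the angles, and $\mathbb P(W_i>u)=u^{-\gamma}$ for $u\ge1$. The moment $\mathbb EW_i^k$ equals $\gamma/(\gamma-k)$ for $k<\gamma$ and is infinite otherwise.

**Angles.** Let $\theta_{ij}\in(-\pi,\pi]$ be the signed angle from $i$ to $j$, and let $x_{ij}=n\theta_{ij}/2$. This variable is uniform on $(-\pi n/2,\pi n/2]$. Any two of $x_{12},x_{13},x_{23}$ are independent.

**Distances.** With $\sigma=|\sin(\theta_{ij}/2)|$, the hyperbolic law of cosines reads
$$\cosh(\zeta d_{ij})=\sigma^2\cosh(\zeta(r_i+r_j))+(1-\sigma^2)\cosh(\zeta(r_i-r_j)).$$
It follows that
$$\sigma^2e^{\zeta(r_i+r_j)}\le e^{\zeta d_{ij}}\le\sigma^2e^{\zeta(r_i+r_j)}+2e^{\zeta|r_i-r_j|}.$$
The lower bound holds because $e^{\operatorname{arcosh}u}=u+\sqrt{u^2-1}$ is concave on $[1,\infty)$. The upper bound follows from $e^a\le2\cosh a$.

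Write $D_{ij}=e^{\zeta d_{ij}/2}/n$, so that $p_{ij}=\phi(D_{ij})$. Taking square roots above and dividing by $n$ gives, for all positions,
$$0\le D_{ij}-\frac{n|\sin(x_{ij}/n)|}{w_iw_j}\le\frac{2\max(w_i,w_j)}n.\tag{2}$$
Since $|\sin a|\ge|a|/2$ for $|a|\le\pi/2$, we obtain
$$p_{ij}\le\phi\Big(\frac{x_{ij}}{2w_iw_j}\Big)\le\phi\Big(\frac{x_{ij}}{2W_iW_j}\Big).\tag{3}$$
Also by (2), if $x_{ij}=x$ is held fixed as $N\to\infty$, then
$$p_{ij}\to\phi\Big(\frac x{W_iW_j}\Big).\tag{4}$$

## 3. Two lemmas

Let $X_\wedge=2\Lambda$ and $X_\triangle=6T$, so that $C_2=X_\triangle/X_\wedge$. The variable $X_\wedge$ counts ordered triples $(i,j,k)$ of distinct vertices for which $ij$ and $ik$ are edges, and $X_\triangle$ counts those for which $jk$ is also an edge. Define
$$F_\wedge(x,y)=\mathbb E\Big[\phi\Big(\frac x{W_1W_2}\Big)\phi\Big(\frac y{W_1W_3}\Big)\Big],$$
$$F_\triangle(x,y)=\mathbb E\Big[\phi\Big(\frac x{W_1W_2}\Big)\phi\Big(\frac y{W_1W_3}\Big)\phi\Big(\frac{y-x}{W_2W_3}\Big)\Big].$$
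For $H\in\{\wedge,\triangle\}$, put $\lambda_H=(\nu/\pi)^2\int_{\mathbb R^2}F_H$. Then $0<\lambda_\triangle\le\lambda_\wedge\le\infty$.

**Lemma 1.** *Let $H\in\{\wedge,\triangle\}$.*

*(i) For every constant $c<\lambda_H$, a.a.s. $X_H\ge cN$.*

*(ii) If $\lambda_\wedge<\infty$, then $X_H/N\to\lambda_H$ in probability.*

*Proof.* Fix $K>0$ and let $Q=[-K,K]^2$. Let $Y$ count the triples in $X_H$ with $(x_{ij},x_{ik})\in Q$.

Take $N$ large. Then $(x_{12},x_{13})$ has density $(\pi n)^{-2}$ on $Q$, and there $x_{23}=x_{13}-x_{12}$. The number of ordered triples is $(1+o(1))N^3$, so (4) and bounded convergence give
$$\frac{\mathbb EY}N\to\Big(\frac\nu\pi\Big)^2\int_QF_H.$$

Write $Y$ as a sum of indicators of triples. Those of disjoint triples are independent. Suppose two triples share a vertex $v$ and cover $m\in\{3,4,5\}$ vertices. Both can be counted only if $|x_{vu}|\le2K$ for each of the other $m-1$ vertices $u$, which has probability $O(N^{1-m})$. There are $O(N^m)$ such pairs of triples, so $\operatorname{Var}Y=O(N)$. By Chebyshev's inequality,
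$$\frac YN\to\Big(\frac\nu\pi\Big)^2\int_QF_H\quad\text{in probability}.\tag{5}$$
This limit increases to $\lambda_H$ as $K\to\infty$. Since $X_H\ge Y$, part (i) follows.

Every triple counted by $X_H$ has the edges $ij$ and $ik$. Hence (3) gives, for all $N$,
$$\frac{\mathbb E(X_H-Y)}N\le\Big(\frac\nu\pi\Big)^2\int_{\mathbb R^2\setminus Q}F_\wedge(x/2,y/2)\,dx\,dy.$$
If $\lambda_\wedge<\infty$, the right side tends to 0 as $K\to\infty$. Markov's inequality and (5) now give (ii). ∎

**Lemma 2.** *If $0<s\le2/3$ and $s<\min(\beta,\gamma/2)$, then $\mathbb ET=O(N^{3-3s})$.*

*Proof.* Let $A,B,C\ge0$ be *pairwise* independent random variables. Hölder's inequality with exponents $3,3,3$, followed by pairwise independence, gives
$$\mathbb E[ABC]\le\|\sqrt{AB}\|_3\,\|\sqrt{BC}\|_3\,\|\sqrt{CA}\|_3=\|A\|_{3/2}\|B\|_{3/2}\|C\|_{3/2}.$$

Condition on the $W_i$, which determine the radii. Then $p_{ij}$ is a function of $x_{ij}$, so $p_{12},p_{13},p_{23}$ are pairwise independent. Since $1/s\ge3/2$, their conditional norms satisfy, by (3),
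$$\|p_{ij}\|_{3/2}\le\|p_{ij}\|_{1/s}\le\Big(\frac{2W_iW_j}{\pi n}\int_{\mathbb R}\phi^{1/s}\Big)^s.$$
The integral is finite because $s<\beta$. Multiplying the three bounds and averaging over the weights gives
$$\mathbb ET\le N^3\,\mathbb E[p_{12}p_{13}p_{23}]=O\big(N^{3-3s}(\mathbb EW_1^{2s})^3\big).$$
The last moment is finite because $2s<\gamma$. ∎

## 4. Proof of the theorem

By Tonelli's theorem,
$$\int_{\mathbb R^2}F_\wedge=\Big(\int_{\mathbb R}\phi\Big)^2\,\mathbb E[W_1^2]\,(\mathbb EW_1)^2.\tag{6}$$
Thus $\lambda_\wedge$ is finite in case (A) and infinite in case (B).

### Part (A)

Lemma 1(ii) gives $C_2\to\lambda_\triangle/\lambda_\wedge\in(0,1]$ in probability. It remains to put this ratio in the stated form. Euler's integral $\int_{\mathbb R}\phi=2\pi/(\beta\sin(\pi/\beta))=\pi C_\beta$ turns (6) into
$$\int_{\mathbb R^2}F_\wedge=(\pi C_\beta)^2\,\frac{4\alpha^3}{(\alpha-\zeta)(2\alpha-\zeta)^2}.$$

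To integrate $F_\triangle$, split the plane into six sectors according to the order of the points $0,x,y$ on the line. On each sector, passing to the two consecutive gaps $(a,b)$ is an area-preserving map onto $(0,\infty)^2$. Since the $W_i$ are exchangeable, $F_\triangle(x,y)=F_\triangle(-a,b)$. Substituting $a=W_1W_2z_1$ and $b=W_1W_3z_2$ inside the expectation gives
$$\int_{\mathbb R^2}F_\triangle=6\,\mathbb E\Big[W_1^2W_2W_3\int_{[0,\infty)^2}\phi(z_1)\phi(z_2)\,\phi\Big(\frac{W_1}{W_3}z_1+\frac{W_1}{W_2}z_2\Big)dz_1dz_2\Big]=6\alpha^3J.$$
The last step uses $W_i=e^{\zeta t_i/2}$, where $t_i$ has density $\alpha e^{-\alpha t}$ on $[0,\infty)$. The ratio of the two integrals is $L_\infty$.

### Part (B)

By Markov's inequality, it suffices to find numbers $\ell_N>0$ such that $\Lambda\ge\ell_N$ a.a.s. and $\mathbb ET=o(\ell_N)$.

We first bound the degrees from below. Always $d_{ij}\le2R$, so $p_{ij}\ge\phi(n)$. If $|x_{ij}|\le w_i$, then (2) gives $p_{ij}\ge\phi(3)$. Given the position of $i$, this event has probability $2w_i/(\pi n)$. Hence, given its position, vertex $i$ has a binomial degree with mean
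$$m_i\ge c\max(N^{1-\beta},w_i)$$
for a constant $c>0$. The Chernoff bound and a union bound show that a.a.s.
$$\deg i\ge m_i/2\quad\text{for every }i\text{ with }m_i\ge N^{1/4}.\tag{7}$$

**Case 1: $\beta>2/3$ and $\gamma>4/3$.** Lemma 2 with $s=2/3$ gives $\mathbb ET=O(N)$. Since $\lambda_\wedge=\infty$, Lemma 1(i) gives $\Lambda/N\to\infty$ in probability.

**Case 2: $\beta\le2/3$.** Take $s=3\beta/4\le1/2<\gamma/2$ to get $\mathbb ET=O(N^{3-9\beta/4})$. By (7), a.a.s. every degree is $\Omega(N^{1-\beta})$, so $\Lambda=\Omega(N^{3-2\beta})$.

**Case 3: $\beta>2/3$ and $\gamma\le4/3$.** Take $s\in(1/2,\gamma/2)$ to get $\mathbb ET=O(N^{3/2-\varepsilon})$ for some $\varepsilon>0$. For $u=N^{3/4}/\log N$, equation (1) gives $N\,\mathbb P(w_1>u)\sim Nu^{-\gamma}\to\infty$. By independence, a.a.s. some vertex has weight greater than $u$. By (7), this vertex alone gives $\Lambda=\Omega(N^{3/2}/\log^2N)$.

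In each case $T/\Lambda\to0$ in probability. This proves the theorem. ∎

## 5. Two by-products

These are not needed for the theorem.

**Vertices near the boundary.** The same argument gives the second theorem of [2] (Theorem 1.3 there). Let $\beta>1$, fix $t>0$, and keep only the vertices with $R-r_i\le t$, that is, with $w_i\le M:=e^{\zeta t/2}$.

In the proof of Lemma 1, insert the indicator that the three weights are at most $M$. It converges almost surely to $I=\mathbf 1\{W_1,W_2,W_3\le M\}$. In the tail estimate, use the integrable bound $p_{ij}\le\phi(x_{ij}/(2M^2))$ from (3). Since $I$ is symmetric in the weights, the computation in Part (A) applies. The clustering coefficient of the induced subgraph therefore converges in probability to
$$\frac{6\,\mathbb E[W_1^2W_2W_3\,g(t_1,t_2,t_3)\,I]}{(\pi C_\beta)^2\,\mathbb E[W_1^2W_2W_3\,I]}.$$

**When the number of triangles is linear.** If $\beta>2/3$ and $\zeta/\alpha<3/2$, then $\mathbb ET=O(N)$ by Lemma 2, and a.a.s. $T=\Omega(N)$ by Lemma 1(i).

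In all other cases $T/N\to\infty$ in probability. Indeed, for $\rho=|x|+|y|\ge1$ we have both
$$F_\triangle(x,y)\ge\phi(\rho)^3\ge\tfrac18\rho^{-3\beta}\qquad\text{and}\qquad F_\triangle(x,y)\ge\tfrac18\,\mathbb P(W_1\ge\sqrt\rho)^3=\tfrac18\rho^{-3\gamma/2}.$$
So $\lambda_\triangle=\infty$ if $\beta\le2/3$ or $\gamma\le4/3$, and Lemma 1(i) applies.

The transition at $\zeta/\alpha=3/2$ is the one predicted in [2, Conjecture 7.1]. It corresponds to degree exponent $7/3$, a threshold already known for geometric inhomogeneous random graphs [10]. The value $\beta=2/3$ appears in the scaling analysis of local clustering in [7].
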